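\documentclass[preprint,1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\begin{frontmatter}
\title{Unique price and smooth free boundaries for defaultable corporate bonds with credit rating migration in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a defaultable corporate bond whose credit rating is determined by its own price, in a model with any number of ratings and stochastic factors. A change of rating may alter all the volatilities and correlations. The price solves a parabolic obstacle problem in non-divergence form whose coefficient matrix jumps across level sets of the solution. We prove that this problem has a unique solution, and that the default boundary and all the migration boundaries are $C^\infty$ graphs at every positive time to maturity. We also prove that the underlying forward-backward pricing problem has only one equilibrium price, on any filtered probability space. No smallness, flatness, concavity or ordering of the volatilities is assumed. The proof rests on estimates for the slopes of the level sets, from which the singular terms created by the jumps cancel.
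\end{abstract}
\begin{keyword}
Free boundary problem; Free transmission problem; Obstacle problem; Credit rating migration; Multi-factor model
\end{keyword}
\end{frontmatter}

\section{Introduction}

A credit rating is both a consequence and a cause of market prices. The rating of a firm reflects the value of its debt relative to its assets, while a downgrade changes the risk of the firm and hence the value of the debt. A pricing model with this feedback is usable only if it determines a single price and well-defined migration boundaries.

Structural models of credit risk go back to Merton \cite{M}. Hu, Liang and Wu \cite{HLW} introduced the feedback by letting the volatility jump when the debt-to-asset ratio crosses a threshold. The resulting free boundary problem and its traveling waves were analyzed in \cite{LWH,FCL,BDLL}. Several ratings were considered in \cite{WLJH}, and distinct thresholds for upgrades and downgrades in \cite{CL}. A stochastic short rate was added in \cite{LYCW,YLW}, with the rating acting through the volatility of the firm value. The work closest to this paper is that of Dong, Liang and Brauner \cite{DLB}, who made the default boundary free as well. For one state variable, two ratings and constant coefficients, they proved existence, uniqueness among solutions concave in the firm value, smoothness of both boundaries, and convergence to a traveling wave.

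Two basic questions remain. The first is whether the model survives the presence of other risk factors, such as stochastic volatility, whose covariance with the firm value changes with the rating. In \cite{DLB}, both the nondegeneracy at the migration boundary and the uniqueness come from a sign: the price is concave, and the lower rating has the larger volatility. With several factors the jump of the operator involves the whole Hessian, and this argument is lost. The second question is whether the circular definition of the price admits other solutions, for instance downgrades that occur only because they are anticipated. Such prices need not be functions of the state, so uniqueness for the PDE does not exclude them.

We answer both questions, in every dimension and for any number of ratings. The coefficients may depend on the factors and on time, and are assumed smooth, bounded and uniformly elliptic.
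\begin{itemize}
\item The free boundary problem has exactly one solution (Theorems \ref{exist} and \ref{unique}).
\item Every equilibrium price, even one allowed to jump or to depend on the past and on extraneous information, is given by this solution (Theorem \ref{unique}).
\item All the migration boundaries and the default boundary are $C^\infty$ graphs, without singular points (Theorems \ref{transit} and \ref{default}).
\end{itemize}
The ellipticity and boundedness assumptions cover the Heston and Vasicek dynamics only after truncation. We do not discuss large-time behavior.

These statements do not follow from the theory of free transmission problems; see \cite{PS,KS} and the references there. For $a_\pm u_t=\Delta u$ in $\{\pm u>0\}$ with constant $a_\pm$, Kriventsov and Soria-Carro \cite{KS} proved that \emph{flat} free boundaries are smooth, and showed that general solutions need not be Lipschitz. Uniqueness can also fail for equations of our type (Remark \ref{nonunique}). Likewise, the standard treatments of forward-backward equations \cite{MPY,DG} require a diffusion coefficient that is continuous in the backward variable.

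Our starting point is that the normalized price is monotone in the firm value. All its first derivatives satisfy one linearized equation, with a potential that becomes singular on the migration boundaries. This potential cancels from the equations for their ratios. We bound the ratios by a Bernstein argument, and prove that they are H\"older continuous by a barrier which also applies at the default boundary. Several ideas are borrowed. Carrying an interior Harnack gain to a Lipschitz free boundary is Caffarelli's scheme \cite{C87}. The use of the squared slope as a corrector comes from the gradient estimates of Ladyzhenskaya and Ural'tseva \cite{LSU}, and the logarithmic smoothing recalls Yamada and Watanabe \cite{YW}. Directional monotonicity near an obstacle follows \cite{CPS,PSU}; see \cite{LS} for American options on several assets. Higher regularity uses the transforms of Kinderlehrer and Nirenberg \cite{KN} and an estimate of Kim and Krylov \cite{KK}.

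Section 2 sets up the model. Section 3 introduces an approximating problem and bounds the slopes of its level sets. Section 4 contains the estimates near the free boundaries. The main theorems are stated and proved in Section 5.

\section{The Model}

\subsection{Assumptions}
The firm has value $S$ and has issued a zero coupon bond with face value $1$, maturity $T$ and price $\Phi$. Calendar time is $s$, and $t=T-s$ is the time to maturity. The ratings are $k=0,\dots,N$, with $0$ the best. The process $Y$ takes values in $\R^{n-1}$, $n\geqslant1$, and collects the other factors.

\begin{assumption}[the firm value and the factors]
Under the risk neutral measure, while the rating is $k$,
\[
dS_s=S_s(r\,ds+\sigma_k\cdot dW_s),\qquad dY_s=\mu_k\,ds+\Sigma_k\,dW_s ,
\]
where $W$ is an $n$-dimensional Brownian motion. The coefficients $r,\sigma_k,\mu_k,\Sigma_k$ are smooth functions of $(Y_s,s)$, bounded together with all their derivatives. The $n\times n$ matrix $\Theta_k$ obtained by placing the row $\sigma_k^{\top}$ above $\Sigma_k$ has a bounded inverse.
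\end{assumption}

\begin{assumption}[migration and default]
Fix $\delta>0$ and $0=\gamma_0<\gamma_1<\dots<\gamma_{N+1}=1$, and set $V_s=e^{\delta(T-s)}\Phi_s/S_s$. The rating is $k$ when $\gamma_k\leqslant V_s<\gamma_{k+1}$. Default occurs when $V_s=1$, and the holder then receives $e^{-\delta(T-s)}S_s$. Otherwise the holder receives $\min\{S_T,1\}$ at maturity.
\end{assumption}

\subsection{The Cash Flow}
Put $\xi_s=\log S_s-\delta(T-s)$ and $X=(\xi,Y)$, and take $S$ as num\'eraire. In rating $k$, the process $X$ has covariance $2a_k$ and drift $b_k$, where
\[
a_k=\tfrac12\Theta_k\Theta_k^{\top},\qquad b_k=\big(r+\delta+\tfrac12|\sigma_k|^2,\ \mu_k+\Sigma_k\sigma_k\big).
\]
We regard these as functions of $(y,t)$. From now on we use only that $a_k,b_k$ are bounded with all their derivatives on $\R^{n-1}\times[0,\infty)$, and that $a_k\geqslant\lambda I$ for some $\lambda>0$. Define
\[
(a,b)(z,y,t)=(a_k,b_k)(y,t)\ \text{ for }\gamma_k\leqslant z<\gamma_{k+1},\qquad v_0(\xi)=\min\{1,e^{-\xi}\},
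\]
with $k=N$ also at $z=1$. As for an American option, $V$ is defined at all times as the price of a bond that is still outstanding.

\begin{definition}\label{equil}
An \emph{equilibrium} on $[s_0,T]$ is a pair of adapted processes $(X,V)$, on a filtered probability space satisfying the usual conditions, such that:
\begin{itemize}
\item[(i)] $X$ is a continuous semimartingale starting from a point, with drift $b(V_s,Y_s,T-s)\,ds$ and covariation $2a(V_s,Y_s,T-s)\,ds$;
\item[(ii)] $V$ is c\`adl\`ag with values in $[0,1]$, and $V_T=v_0(\xi_T)$;
\item[(iii)] $e^{\delta s}V_s$ is a submartingale, and for each $s$ it is a martingale on $[s,\tau_s]$, where $\tau_s=\inf\{s'\geqslant s:V_{s'}=1\}\wedge T$.
\end{itemize}
\end{definition}

The martingale property says that $\Phi/S$ is the expected payoff in units of $S$. The submartingale property is the probabilistic form of the inequality $\cL v\geqslant0$ below. It rules out a premature default.

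\subsection{The PDE problem}
Write $x=(\xi,y)\in\R^n$, and let $e_1$ be the direction of $\xi$. Subscripts $i,j$ denote spatial derivatives, and repeated indices are summed. A price of the form $V_s=v(X_s,T-s)$ leads to
\begin{equation}\label{P}
\min\{\cL v,\,1-v\}=0\quad\text{in }\R^n\times(0,T],\qquad v(x,0)=v_0(\xi),
\end{equation}
where
\[
\cL v=-v_t+a^{ij}(v,y,t)v_{ij}+b^i(v,y,t)v_i+\delta v .
\]
A \emph{solution} is a function $v\in C(\R^n\times[0,T])\cap W^{2,1}_{n+1,\rm loc}(\R^n\times(0,T])$ with $0\leqslant v\leqslant1$ that satisfies \eqref{P} almost everywhere. The problem of \cite{DLB} is the case $n=N=1$, $a_k=\frac12\sigma_k^2$, $b_k=\frac12\sigma_k^2+\delta$.

We write $Q_r(x,t)=B_r(x)\times(t-r^2,t]$, and $A\approx B$ if $cB\leqslant A\leqslant CB$. Constants may depend on the data and on $T$, but never on the parameter $\e$ introduced below. Since $T$ is arbitrary, we may always assume that the construction has been made on a longer interval. We use freely the maximum principles, the Krylov--Safonov H\"older and Harnack estimates, and the Schauder and $L^q$ estimates for linear equations \cite{GT,Li}.

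\section{Penalized and Regularized Cauchy Problem}

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Set $H_\e(z)=\chi(2+\e\log z)$ for $z>0$ and $H_\e(z)=0$ for $z\leqslant0$. Then $H_\e=1$ on $[e^{-1/\e},\infty)$, and
\begin{equation}\label{log}
|z^jH_\e^{(j)}(z)|\leqslant C_j\e,\qquad j\geqslant1 .
\end{equation}
Define
\[
a_\e(z,y,t)=a_0+\sum_{k=1}^NH_\e(z-\gamma_k)(a_k-a_{k-1}),\qquad f_\e(z)=\delta z\,\chi\Big(\frac{1-z}{\e}\Big),
\]
and define $b_\e$ in the same way as $a_\e$. Throughout, $\e$ is sufficiently small. In particular $a_\e\geqslant\lambda I$.

For $0<h\leqslant1$, let $\psi_h$ be the convolution of $\xi^+$ with an even mollifier that is positive exactly on $(-h/2,h/2)$. Put $\phi_h(\xi)=\exp(-\psi_h(\xi+h/2))$. Then $v_0(\xi+h)\leqslant\phi_h\leqslant v_0$ and $|\phi_h'|\leqslant1$. Moreover $\phi_h=1$ on $(-\infty,-h]$, $\phi_h'<0$ on $(-h,\infty)$, and $\phi_h=e^{-\xi-h/2}$ on $[0,\infty)$.

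The approximating problem is
\begin{equation}\label{Pe}
\partial_tv_\e=a_\e^{ij}(v_\e,y,t)\partial_{ij}v_\e+b_\e^i(v_\e,y,t)\partial_iv_\e+f_\e(v_\e),\qquad v_\e(x,0)=\phi_\e(\xi).
\end{equation}
By \cite[Chapter V, Theorem 8.1]{LSU} and Schauder theory, it has a smooth solution with $0\leqslant v_\e\leqslant1$. For fixed $\e$, all derivatives of $v_\e$ are bounded on $\R^n\times[0,T]$. The coefficients do not depend on $\xi$, so the maximum principle gives
\[
w_\e:=-\partial_\xi v_\e>0\qquad\text{for }t>0 .
\]
By the Krylov--Safonov estimate, the functions $v_\e$ are H\"older continuous on $\R^n\times[0,T]$, uniformly in $\e$.

\subsection{Estimates on the approximating solution}

\begin{lemma}\label{barrier}
There are constants $C_0$ and $C_h$, $0<h\leqslant1$, such that
\[
(1-\e)\,v_0(\xi+h+C_ht)\leqslant v_\e(x,t)\leqslant v_0(\xi-C_0t).
\]
Every equilibrium satisfies
\[
v_0\big(\xi_s+h+C_h(T-s)\big)\leqslant V_s\leqslant v_0\big(\xi_s-C_0(T-s)\big).
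\]
\end{lemma}

\begin{proof}
Consider $\partial_t-a^{11}\partial_{\xi\xi}-b^1\partial_\xi-\delta$, with any coefficients obeying the bounds of $a_k,b_k$. For large $C_0$, the function $\overline v=e^{-\xi+C_0t}$ is a supersolution. For large $C_h$, the function $\underline v=\phi_h(\xi+C_ht)$ is a subsolution, because
\[
C(|\phi_h''|+|\phi_h'|)\leqslant\delta\phi_h+C_h|\phi_h'|.
\]
Indeed, $\delta\phi_h$ dominates near $(-\infty,-h]$, and $\phi_h''/\phi_h'$ is bounded elsewhere.

We have $f_\e(z)\leqslant\delta z$ for $z\geqslant0$, with equality for $z\leqslant1-\e$. Also $(1-\e)\phi_h\leqslant\phi_\e\leqslant v_0$. Comparison gives $(1-\e)\underline v\leqslant v_\e\leqslant\overline v$.

For an equilibrium, $e^{\delta s}\overline v(\xi_s,T-s)$ is a supermartingale that dominates $e^{\delta s}V_s$ at time $T$. The process $e^{\delta s}\underline v(\xi_s,T-s)$ is a submartingale that is dominated by $e^{\delta s}V_s$ at each $\tau_s$. Now use Definition \ref{equil}(iii).
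\end{proof}

\begin{lemma}\label{regular}
Let $J\subset(\gamma_k,\gamma_{k+1})$ be a compact interval. On $\{v_\e\in J\}$, each derivative of $v_\e$ is bounded uniformly in $\e$, and $w_\e\geqslant c>0$.
\end{lemma}

\begin{proof}
Take a compact interval $J'\subset(\gamma_k,\gamma_{k+1})$ with $J$ in its interior. By uniform H\"older continuity, $v_\e$ solves the linear equation $v_t=a_k^{ij}v_{ij}+b_k^iv_i+\delta v$ in a neighborhood of fixed size of $\{v_\e\in J'\}$. Where this neighborhood meets $t=0$, the datum is $e^{-\xi-\e/2}$. Schauder estimates give the upper bounds. They also give the lower bound for $t\leqslant t_1$, with $t_1$ small and fixed.

Let $t>t_1$ and $v_\e(x,t)\in J$. Take $t'=t-\tau$, with $\tau$ small and fixed. The interval $I=\{\xi':v_\e(\xi',y,t')\in J'\}$ contains $\xi$, and has bounded length by Lemma \ref{barrier}. Hence $w_\e(\cdot,y,t')\geqslant c$ at some point of $I$. The positive function $w_\e$ solves the same linear equation in a fixed neighborhood of $I\times\{y\}\times[t',t]$. Harnack's inequality gives $w_\e(x,t)\geqslant c$.
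\end{proof}

\subsection{The approximating transit boundaries}
Let $\beta=\frac14\min_k(\gamma_{k+1}-\gamma_k)$. Fix $\gamma=\gamma_k$ with $1\leqslant k\leqslant N$, and write $u=v_\e-\gamma$ and $w=-u_\xi$. In the strip $\{|u|\leqslant\beta\}$ we have
\begin{equation}\label{eq}
u_t=a^{ij}u_{ij}+b^iu_i+f,\qquad f=\delta(\gamma+u)\approx1,
\end{equation}
where $a,b$ now stand for $a_\e,b_\e$ evaluated at $(\gamma+u,y,t)$. The linearized operator is
\[
\cM=\partial_t-a^{ij}\partial_{ij}-b^i\partial_i-q-\delta,\qquad q=(\partial_za^{ij})u_{ij}+(\partial_zb^i)u_i .
\]
We have no uniform bound on $q$. However, differentiation of \eqref{eq} gives, for every first derivative $\partial$ in $(x,t)$,
\begin{equation}\label{lin}
\cM w=0,\qquad|\cM\,\partial u|\leqslant C(|D^2u|+|\nabla u|).
\end{equation}
Since $\cM u=\delta\gamma-qu$, property \eqref{log} also gives
\begin{equation}\label{linu}
|\cM u-\delta\gamma|\leqslant C\e(|D^2u|+|\nabla u|).
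\end{equation}

The next lemma replaces the concavity estimate of the one-dimensional theory.

\begin{lemma}\label{bernstein}
There is $\Lambda\geqslant1$ such that $|\nabla u|+|u_t|\leqslant\Lambda w$ in $\{|u|\leqslant\beta\}$.
\end{lemma}

\begin{proof}
For $K\geqslant1$ to be chosen, let $G=(\nabla u,u_t,Ku)$ and $F=|G|>0$. Let $\Pi$ be the orthogonal projection onto $G^\perp$, and put $\cH^2=\sum_i|\Pi\,\partial_iG|^2$. Since $|G|$ is homogeneous of degree one in $G$,
\begin{equation}\label{kato}
\cM F\leqslant\frac GF\cdot\cM G-\lambda\frac{\cH^2}F .
\end{equation}
In this proof only the constants written $C_K$ depend on $K$, until $K$ is fixed.

The decomposition $\partial_iG=F_iG/F+\Pi\,\partial_iG$ gives
\begin{equation}\label{dec}
u_{ij}=\frac{F_i}Fu_j+O(\cH),\qquad Ku_i=\frac{F_i}FKu+O(\cH).
\end{equation}
By the first identity, $|D^2u\,\tau|\leqslant C\cH$ for unit vectors $\tau\perp\nabla u$. The remaining entry of the Hessian is determined by \eqref{eq}. Therefore
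\begin{equation}\label{hess}
|D^2u|\leqslant C(\cH+F+1).
\end{equation}
Eliminating $F_i$ from \eqref{dec} gives $Ku\,u_{ij}-Ku_iu_j=O(F\cH)$. Moreover, \eqref{eq} and $f\geqslant c$ give $1\leqslant C(|D^2u|+F)$. Hence
\begin{equation}\label{key}
\frac{K|u|}F\leqslant C\,\frac{K|u|}F\big(|D^2u|+F\big)\leqslant C_K(F+\cH).
\end{equation}

We estimate the first $n+1$ terms of $G\cdot\cM G/F$ by \eqref{lin} and \eqref{hess}. We estimate the last one by \eqref{linu}, \eqref{hess} and \eqref{key}. This yields
\[
\cM F\leqslant-\lambda\frac{\cH^2}F+C_K(F+\cH)+C_1+CK\e .
\]
The constant $C_1$ cannot be bounded by a multiple of $F$, since we have no lower bound on $F$ yet. We remove it by passing to $\tilde F=F-Ku/2$, which satisfies $F/2\leqslant\tilde F\leqslant3F/2$. By \eqref{linu} and \eqref{hess},
\[
\cM\tilde F\leqslant-\lambda\frac{\cH^2}F+C_K(F+\cH)+C_1+CK\e-\frac{K\delta\gamma}2 .
\]
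Fix $K\geqslant4C_1/(\delta\gamma)$ and take $\e$ small. The last three terms then have a nonpositive sum, and Young's inequality gives $\cM\tilde F\leqslant C_2\tilde F$.

On $\{|u|=\beta\}$ we have $\tilde F\leqslant C_3w$ by Lemma \ref{regular}. The same bound holds in the strip at $t=0$. For fixed $\e$, the coefficients of $\cM$ are bounded, and so is the subsolution $e^{-C_2t}\tilde F-C_3w$. The maximum principle gives $\tilde F\leqslant C_3e^{C_2T}w$.
\end{proof}

\section{Estimates near the Free Boundaries}

Lemma \ref{bernstein} says that the level sets are Lipschitz graphs, but it does not yet prevent $w$ from being small. We now improve it, in a form that will also cover the default boundary.

Let $Q=Q_{r_0}(P_0)$ and $w=-u_\xi$. Assume that
\begin{equation}\label{cone}
|\nabla u|+|u_t|\leqslant\Lambda w\quad\text{in }Q,
\end{equation}
and that one of the following holds.
\begin{itemize}
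\item[(I)] $u=v_\e-\gamma_k$ and $|u|\leqslant\beta$ in $Q$. We put $\Omega=Q$ and $\Gamma=\{u=0\}$.
\item[(II)] $u\in W^{2,1}_\infty(Q)$ and $-\beta\leqslant u\leqslant0$. In $\Omega=\{u<0\}$, the function $u$ is smooth, $w>0$, and \eqref{eq} holds with $\gamma=1$, $a=a_N$, $b=b_N$. We put $\Gamma=Q\cap\partial\Omega$, $q=0$ and $\e=0$.
\end{itemize}
In both cases $P_0\in\Gamma$, and \eqref{eq}--\eqref{linu} hold in $\Omega$.

By \eqref{cone}, $u$ is nonincreasing along every direction $(e_1+x',t')$ with $|x'|+|t'|\leqslant1/\Lambda$. Thus $\Gamma$ is a Lipschitz graph $\xi=\eta(y,t)$ near $P_0$. Set $d=|\xi-\eta(y,t)|$. The estimates below hold in a cylinder $Q_{r_1}(P_0)$, where $r_1$ may decrease from one statement to the next. This radius and the constants depend only on the data, $\Lambda$ and $r_0$.

\subsection{H\"older continuity of the slopes}

\begin{lemma}\label{scale}
In $\Omega\setminus\Gamma$ we have
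\[
|u|\approx dw,\qquad w\geqslant cd,\qquad|D^2u|\leqslant Cw/d .
\]
\end{lemma}

\begin{proof}
At each fixed time, $u$ solves the elliptic equation
\[
a^{ij}u_{ij}+\tilde b\cdot\nabla u=-f\mathbf 1_\Omega,
\]
where $\tilde b=b+(u_t/w)e_1$ in $\Omega$ and $\tilde b=0$ outside. This drift is bounded by \eqref{cone}. For a segment $I=[x,x+le_1]\subset\overline\Omega$, let $m(I)=u(x)-u(x+le_1)$.

The ball of radius $l/(2\Lambda)$ about the midpoint of $I$ lies in $\overline\Omega$. In this ball, $u-u(x+le_1)$ is nonnegative and $f\geqslant c$. Comparison with a paraboloid gives
\begin{equation}\label{quad}
m(I)\geqslant cl^2 .
\end{equation}
The function $u(x)-u$ is nonnegative in a cone with vertex $x$ and axis $e_1$. Similarly, $u-u(x+le_1)$ is nonnegative in a cone with vertex $x+le_1$ and axis $-e_1$. Let $I'$ be obtained by doubling $I$ from either endpoint. The elliptic Harnack inequality in these cones, together with \eqref{quad}, gives
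\begin{equation}\label{doub}
m(I')\leqslant C(m(I)+l^2)\leqslant Cm(I).
\end{equation}

Let $(x,t)\in\Omega\setminus\Gamma$, and put $m_0=|u(x,t)|$. This is the value of $m$ on the segment joining $x$ to $\Gamma$, so $m_0\geqslant cd^2$. In $Q_{\theta d}(x,t)$, with $\theta=1/(4\Lambda)$, the values of $u$ lie between the two values $u(x\pm\frac d2e_1,t)$. By \eqref{doub}, $|u|\approx m_0$ there.

Consider $\tilde u(x',t')=u(x+dx',t+d^2t')/m_0$ in $Q_\theta(0)$. It satisfies $|\tilde u|\approx1$. By \eqref{log} and $d^2\leqslant Cm_0$, it solves an equation whose coefficients and source are uniformly smooth functions of $(\tilde u,x',t')$. The Krylov--Safonov and Schauder estimates bound all derivatives of $\tilde u$ in $Q_{\theta/2}(0)$. Hence $w\leqslant Cm_0/d$ and $|D^2u|\leqslant Cm_0/d^2$.

It also follows that $\tilde w=-\tilde u_\xi$ solves a linear equation with bounded coefficients. At time $t-\theta^2d^2/16$, take the segment of length $\theta d/8$ that starts at $x$ and points towards $\Gamma$ along the $\xi$-axis. By \eqref{doub}, $m\geqslant cm_0$ on this segment. So $\tilde w\geqslant c$ at some point of $B_{\theta/8}\times\{-\theta^2/16\}$. The parabolic Harnack inequality gives $w(x,t)\geqslant cm_0/d\geqslant cd$.
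\end{proof}

In $\Omega$ we introduce
\[
p=\frac{\nabla u}w,\qquad\rho=\frac uw,\qquad E=|\nabla p|+\frac1w+1 .
\]
Then $1\leqslant|p|\leqslant\Lambda$, and Lemma \ref{scale} gives $|\rho|\approx d$ and $E\leqslant C/d$.

Write $p^j$ for the components of $p$, and differentiate $u_j=wp^j$. We get $u_{ij}=w_ip^j+w\,\partial_ip^j$. The case $i=1$, together with $u_{1j}=-w_j$, gives $w_j=-w_\xi p^j+O(w|\nabla p|)$. Using \eqref{eq} and \eqref{cone}, we obtain
\begin{equation}\label{rank}
u_{ij}=-w_\xi\,p^ip^j+O(w|\nabla p|),\qquad
(a^{ij}p^ip^j)\,w_\xi=f+O\big(w(|\nabla p|+1)\big).
\end{equation}
In particular $|D^2u|\leqslant CwE$.

Since $\cM w=0$, the operator $\cN g=w^{-1}\cM(wg)$ has no zero order term:
\[
\cN=\partial_t-a^{ij}\partial_{ij}-B\cdot\nabla,\qquad B=b+2a\frac{\nabla w}w,\qquad|B|\leqslant CE .
\]
From \eqref{lin}, \eqref{linu} and $\nabla\rho=p-\rho\nabla w/w$, we deduce
\begin{equation}\label{ratios}
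|\cN p|\leqslant CE,\qquad\Big|\cN\rho-\frac{\delta\gamma}w\Big|\leqslant C\e E,\qquad|\nabla\rho|^2\geqslant1-C|\rho|E .
\end{equation}

\begin{lemma}\label{holder}
There is $\alpha\in(0,1)$ such that, for $P\in\Gamma$ and small $r$,
\[
\osc_{\Omega\cap Q_r(P)}p\leqslant Cr^\alpha .
\]
Moreover, $|\nabla p|\leqslant Cd^{\alpha-1}$ in $\Omega\setminus\Gamma$.
\end{lemma}

\begin{proof}
\emph{Step 1: a barrier.} Let $\bar P=(\bar x,\bar t)\in\Omega$ and $\ell=\vartheta R$, and suppose that $|\rho(\bar P)|<\ell$. On
\[
\Omega'=\Omega\cap Q_R(\bar P)\cap\{-\ell<\rho<2\ell\}
\]
define
\[
\Psi=\frac{2\ell-\rho}{3\ell}+\mu\big(|p|^2-\Lambda^2\big)+\mu^2\,\frac{\rho^2-4\ell^2}{\ell^2}-\frac{|x-\bar x|^2+\bar t-t}{R^2}.
\]
The small constants $\mu$ and $\vartheta$ are chosen below. We have $\Psi\leqslant1$ in $\Omega'$. We have $\Psi\leqslant0$ where $\rho=2\ell$ and on the parabolic boundary of $Q_R(\bar P)$. If $\mu\Lambda^2+4\mu^2\leqslant1/6$, then $\Psi(\bar P)\geqslant1/6$.

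By \eqref{ratios},
\[
\cN|p|^2\leqslant CE-2\lambda|\nabla p|^2,\qquad\cN\rho^2\leqslant C\ell E-2\lambda .
\]
Consequently
\[
\cN\Psi\leqslant-\frac{\delta\gamma}{3\ell w}-2\lambda\mu|\nabla p|^2-\frac{2\lambda\mu^2}{\ell^2}+\frac{C\vartheta^2}{\ell^2}+\frac{CE}\ell\big(\e+\mu\ell+\mu^2+\vartheta\big).
\]
Observe that
\[
2\mu|\nabla p|^2+\frac{\mu^2}{2\ell^2}\geqslant\frac{2\mu^{3/2}|\nabla p|}\ell,\qquad
\frac{\mu^2}{\ell^2}\geqslant\frac{\mu^{3/2}}\ell\quad\text{if }\ell\leqslant\mu^{1/2}.
\]
So the first three terms in the bound for $\cN\Psi$ add up to at most $-c\mu^{3/2}E/\ell-\lambda\mu^2/\ell^2$. Choose first $\mu$ small, so that $C\mu^2\leqslant c\mu^{3/2}/8$. Then choose $\vartheta$ small, and finally restrict $R$ and $\e$. We obtain
\begin{equation}\label{psi}
\cN\Psi\leqslant-c_0E/\ell\quad\text{in }\Omega'.
\end{equation}

\emph{Step 2: decay of the oscillation.} Let $P\in\Gamma$, $R=r/(16\Lambda)$ and $\ell=\vartheta R$. Let $\omega$ be the oscillation of a component $p^j$ in $\Omega\cap Q_r(P)$. For small $r$, the point $P^*=P+(\frac r2e_1,-\frac{r^2}2)$ lies in $\{u<0\}$, with $d\approx r$. One of the nonnegative functions $\sup p^j-p^j$ and $p^j-\inf p^j$ is at least $\omega/2$ at $P^*$. Call it $g$.

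On $\{\rho\leqslant-\ell\}$ we have $\xi-\eta\geqslant c\ell$. On $\{\xi-\eta\geqslant c\ell\}$ we have $|B|+|\cN g|\leqslant C/\ell$. Any point of $Q_{2R}(P)\cap\{\rho\leqslant-\ell\}$ can be joined to $P^*$ by moving in the direction $e_1$ and backward in time. This gives a Harnack chain in $Q_r(P)\cap\{u<0\}$, made of a bounded number of cylinders whose radii and distances to $\Gamma$ are at least $c\ell$. Hence
\[
g\geqslant g_0:=c_1\omega-Cr\quad\text{in }Q_{2R}(P)\cap\{\rho\leqslant-\ell\}.
\]

Fix $\theta$ so small that every $\bar P\in\Omega\cap Q_{\theta r}(P)$ satisfies $|\rho(\bar P)|<\ell$ and $Q_R(\bar P)\subset Q_{2R}(P)$. Suppose that $g_0\geqslant C'r$, with $C'$ large. Then \eqref{ratios} and \eqref{psi} give $\cN(g-g_0\Psi)>0$ in $\Omega'$. In Case I, $g-g_0\Psi\geqslant0$ on the parabolic boundary of $\Omega'$, so $g(\bar P)\geqslant g_0/6$.

In Case II, part of that boundary lies on $\Gamma$. There $w\to0$, while $\cN(e^{\delta t}/w)=0$ in $\Omega$. We add $\tau e^{\delta t}/w$ to $g$, apply the maximum principle and let $\tau\downarrow0$. The conclusion is the same.

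If instead $g_0<C'r$, then $\omega\leqslant Cr$. In either event,
\[
\osc_{\Omega\cap Q_{\theta r}(P)}p^j\leqslant(1-c_1/6)\,\omega+Cr .
\]
Iteration proves the first assertion.

\emph{Step 3: the gradient.} In $Q_{cd}(x,t)$, the oscillation of $p$ is at most $Cd^\alpha$, and $|B|+|\cN p|\leqslant C/d$. After rescaling by $d$, the leading coefficients are uniformly smooth, by the proof of Lemma \ref{scale}. The interior $L^q$ estimate gives $d\,|\nabla p|\leqslant C(d^\alpha+d)$.
\end{proof}

\subsection{Nondegeneracy and higher regularity}
We return to $u=v_\e-\gamma_k$. Given $t_0>0$, Case I applies with a uniform radius $r_0$ at each point of $\{u=0\}$ with $t\geqslant t_0/2$. This follows from Lemma \ref{bernstein} and the uniform H\"older continuity. The constants may now depend on $t_0$.

\begin{lemma}\label{nondeg}
There is $\beta_1>0$ such that, on $\{|u|\leqslant\beta_1,\ t\geqslant t_0/2\}$, we have $w\approx1$, and $\nabla u$ is H\"older continuous uniformly in $\e$.
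\end{lemma}

\begin{proof}
Since $f>0$, formula \eqref{rank} and Lemma \ref{holder} give
\[
\partial_\xi\log w\geqslant-Cd^{\alpha-1},
\]
and the right-hand side is integrable across $\Gamma$. By Lemma \ref{scale}, $w\geqslant c$ at $\xi=\eta-r_1/2$ and $w\leqslant C$ at $\xi=\eta+r_1/2$. Hence $w\approx1$ for $d\leqslant r_1/2$. This region contains $\{|u|\leqslant\beta_1\}$ for a fixed $\beta_1>0$.

It follows that $|D^2u|\leqslant CwE\leqslant Cd^{\alpha-1}$. Two points at distance $l$, both within $Cl$ of $\Gamma$, can be joined as follows: move each by a large multiple of $l$ in the direction $e_1$, and connect the endpoints. Integration along this path, or along a straight segment for points farther from $\Gamma$, shows that $\nabla u$ is $C^\alpha$ in $x$. Since $|u_t|\leqslant\Lambda w\leqslant C$, interpolation gives H\"older continuity in $t$.
\end{proof}

We need the following consequence of the theorem of Kim and Krylov \cite{KK}. Let $A(z,y,t)$ be bounded and uniformly elliptic. Suppose that it is measurable in the single variable $z$, and uniformly continuous in $(y,t)$, uniformly in $z$. Let $n+2<m<\infty$ and $B\in L^m(Q_r)$. Then, for smooth $g$,
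\begin{equation}\label{KKest}
\|g\|_{W^{2,1}_m(Q_{r/2})}\leqslant C\big(\|g_t-A^{ij}g_{ij}-B^ig_i\|_{L^m(Q_r)}+\|g\|_{L^m(Q_r)}\big).
\end{equation}
The constant depends only on $n,m,r$, the bounds and modulus of continuity of $A$, and $\|B\|_{L^m}$. The estimate in \cite{KK} is in the whole space and for bounded $B$. The form \eqref{KKest} follows by cutoffs and the interpolation inequality $\|Dg\|_\infty\leqslant\tau\|g\|_{W^{2,1}_m}+C_\tau\|g\|_{L^m}$.

\begin{lemma}\label{hodo}
Define $\Xi_\e$ by $v_\e(\Xi_\e(z,y,t),y,t)=\gamma_k+z$, and let $\beta_0=\beta_1/2$. Then $-\partial_z\Xi_\e\approx1$. The function $\Xi_\e$ and each of its derivatives in $(y,t)$ are bounded in
\[
W^{2,1}_\infty\big((-\beta_0,\beta_0)\times\R^{n-1}\times(t_0,T)\big),
\]
uniformly in $\e$.
\end{lemma}

\begin{proof}
Drop the index $\e$, and let $D$ be the gradient in $(z,y)$. By Lemmas \ref{barrier} and \ref{nondeg}, $\Xi$ is bounded, $-\Xi_z=1/w\approx1$, and $D\Xi$ is uniformly H\"older continuous. Let $J$ be the Jacobian matrix of $(z,y)\mapsto(\Xi,y)$. Then $J^\top D^2u\,J=wD^2\Xi$ and $u_t=w\Xi_t$, so \eqref{eq} becomes
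\begin{equation}\label{hodoeq}
\Xi_t=A^{ij}\Xi_{ij}+b\cdot(-1,\nabla_y\Xi)-\delta(\gamma_k+z)\Xi_z,\qquad A=J^{-1}aJ^{-\top}.
\end{equation}
Here $a$ and $b$ are evaluated at $(\gamma_k+z,y,t)$. Thus $A$ is a smooth function of $(y,t,D\Xi)$, with bounds independent of $z$ and $\e$. By \eqref{KKest}, $\Xi$ is locally bounded in $W^{2,1}_m$ for every finite $m$.

Suppose that the same holds for all derivatives of $\Xi$ in $(y,t)$ of order less than $l$. Let $g$ be such a derivative of order $l$; it is bounded in $L^m$. Differentiating \eqref{hodoeq} gives
\[
g_t-A^{ij}g_{ij}-B^ig_i=R,\qquad|B|\leqslant C(1+|D^2\Xi|).
\]
The term $R$ is a polynomial, with bounded coefficients, in $Dg'$ and $D^2g'$, where $g'$ runs over the derivatives already controlled. Hence $B$ and $R$ are bounded in every $L^m$, and \eqref{KKest} closes the induction.

By Sobolev embedding, all these derivatives $g$, and their gradients $Dg$, are bounded. Solving \eqref{hodoeq} for $\Xi_{zz}$ and differentiating in $(y,t)$ bounds $g_{zz}$.
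\end{proof}

\section{Main Results}

\subsection{Existence and Uniqueness}

\begin{theorem}\label{exist}
Problem \eqref{P} has a solution $v$ with the following properties.
\begin{itemize}
\item[(i)] $v_0(\xi+h+C_ht)\leqslant v\leqslant v_0(\xi-C_0t)$ for $0<h\leqslant1$.
\item[(ii)] For $t>0$, $v_\xi<0$ wherever $v<1$. For each $t_0>0$ there are $\beta_0,c>0$ such that $v_\xi\leqslant-c$ on $\{|v-\gamma_k|\leqslant\beta_0,\ t\geqslant t_0\}$, $1\leqslant k\leqslant N$.
\item[(iii)] $v\in W^{2,1}_\infty(\R^n\times(t_0,T))$ for each $t_0>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Along a subsequence, $v_\e$ converges locally uniformly to a function $v$. For $t\geqslant t_0$, the $v_\e$ are bounded in $W^{2,1}_m$ on cylinders of fixed size, for every finite $m$. Near the levels $\gamma_1,\dots,\gamma_N$ this is Lemma \ref{hodo}. Elsewhere, $v_\e$ solves locally a linear equation with smooth coefficients and a bounded source. In particular, $\nabla v_\e\to\nabla v$ locally uniformly for $t>0$. Properties (i) and (ii) follow from Lemmas \ref{barrier}, \ref{regular} and \ref{nondeg}.

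By (ii), the sets $\{v=\gamma_k\}$, $1\leqslant k\leqslant N$, have measure zero. So the coefficients converge almost everywhere, and $\cL v=0$ a.e.\ in $\{v<1\}$. The derivatives of $v$ vanish a.e.\ on $\{v=1\}$, so $\cL v=\delta$ there. Thus $v$ solves \eqref{P}.

On $\{v\leqslant1-\beta\}$, property (iii) follows from Lemma \ref{hodo} and Schauder estimates. Near the remaining points it is the classical optimal regularity in the obstacle problem. We recall the proof, because we shall need one of its formulas.

In a neighborhood of fixed size, $U=1-v\geqslant0$ satisfies
\[
\cM U=-\delta\mathbf 1_{\{U>0\}},\qquad\cM=\partial_t-a_N^{ij}\partial_{ij}-b_N^i\partial_i-\delta .
\]
For a unit vector $e\in\R^{n+1}$, constants $K,M\geqslant0$ and small $h>0$, set
\[
U^h(P)=\frac{U(P+he)-(1-Mh)\,U(P+Khe_1)}h .
\]
If $U^h(P)>0$, then $U(P+he)>0$. Also, $\cM$ commutes with translations in $\xi$, and $\cM U\geqslant-\delta$. Therefore
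\begin{equation}\label{dq}
\cM U^h\leqslant-M\delta+C(|D^2U|+|\nabla U|)(P+he)\quad\text{a.e. on }\{U^h>0\},
\end{equation}
with $C$ independent of $K$ and $M$.

Take $K=M=0$, and let $e$ be either time direction. The local maximum principle and the $W^{2,1}_{n+1}$ bound give $|U_t|\leqslant C$. Hence $|a_N^{ij}U_{ij}+b_N^iU_i|\leqslant C$ at each time. By the elliptic Harnack inequality and the bound on $U_t$, we have $U\leqslant Cr^2$ in any $Q_r$ whose closure meets $\{U=0\}$. Given $P\in\{U>0\}$, apply the Schauder estimate in the largest cylinder $Q_r(P)\subset\{U>0\}$ of at most a fixed radius. It gives $|D^2U(P)|\leqslant C$.
\end{proof}

\begin{theorem}\label{unique}
For every starting time and point there is an equilibrium. Every equilibrium satisfies
\[
V_s=v(X_s,T-s)\quad\text{for all }s,\text{ almost surely}.
\]
In particular, $v$ is the only solution of \eqref{P}.
\end{theorem}

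\begin{proof}
\emph{Step 1: solutions give equilibria.} Let $\bar v$ be any solution of \eqref{P}, and evaluate $a,b$ at $z=\bar v(x,t)$. These coefficients are bounded, measurable and uniformly elliptic. So the corresponding stochastic equation has a weak solution $X$ from any starting point \cite[Theorem 2.6.1]{Kr}. We have $\cL\bar v=\delta\mathbf 1_{\{\bar v=1\}}$ a.e. By It\^o's formula for $W^{2,1}_{n+1}$ functions \cite[Theorem 2.10.1]{Kr}, the process $V_s=\bar v(X_s,T-s)$ satisfies Definition \ref{equil}. This proves existence. It also shows that the last assertion follows from the second.

\emph{Step 2: ordering near maturity.} Let $(X,V)$ be any equilibrium and $0<h\leqslant1$. Set $V^\pm_s=v(X_s\mp3he_1,T-s)$. Choose $t_0>0$ with $(C_0+C_h)t_0\leqslant h$. By Lemma \ref{barrier} and Theorem \ref{exist}(i),
\begin{equation}\label{order}
V^-_s\leqslant V_s\leqslant V^+_s
\end{equation}
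for $s\geqslant T-t_0$. We shall propagate \eqref{order} backward in time, with constants that may depend on $t_0$.

\emph{Step 3: an occupation estimate.} Let $\tilde V$ be either of $V^\pm$. Translates of $v$ in $\xi$ satisfy the same equation as $v$. For $s\leqslant T-t_0$, It\^o's formula therefore gives
\begin{equation}\label{ito}
d(e^{\delta s}\tilde V_s)=e^{\delta s}\big(\delta\mathbf 1_{\{\tilde V_s=1\}}+R_s\big)ds+d(\text{martingale}),
\end{equation}
where
\[
R=\big(a^{ij}(V)-a^{ij}(\tilde V)\big)v_{ij}+\big(b^i(V)-b^i(\tilde V)\big)v_i .
\]
By Theorem \ref{exist}(iii), $R$ is bounded. It vanishes when $V$ and $\tilde V$ correspond to the same rating. Thus, whenever $|V-\tilde V|\leqslant\omega$,
\begin{equation}\label{R}
|R|\leqslant C\sum_{k=1}^N\mathbf 1_{\{|\tilde V-\gamma_k|\leqslant\omega\}} .
\end{equation}

The process $\tilde V$ has bounded drift and diffusion. By Theorem \ref{exist}(ii), $d\langle\tilde V\rangle\geqslant c\,ds$ when $|\tilde V-\gamma_k|\leqslant\beta_0$. For $0<\omega\leqslant\beta_0$, apply It\^o's formula to $\varphi(\tilde V)$, where $\varphi''=\mathbf 1_{[\gamma_k-\omega,\gamma_k+\omega]}$ and $|\varphi'|\leqslant\omega$. For $s\leqslant s_1\leqslant T-t_0$ we obtain
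\begin{equation}\label{occ}
\E\Big[\int_s^{s_1}\mathbf 1_{\{|\tilde V_{s'}-\gamma_k|\leqslant\omega\}}\,ds'\,\Big|\,\mathcal F_s\Big]\leqslant C\omega\sqrt{s_1-s}.
\end{equation}
For $\omega>\beta_0$ the same estimate is trivial.

\emph{Step 4: propagation.} Suppose that \eqref{order} holds at a time $s_1\leqslant T-t_0$. Let $\omega$ be the essential supremum of $(V_s-V^+_s)^+$ over all outcomes and all $s\in[s_1-\tau,s_1]$ with $s\geqslant s_0$. Assume that $\omega>0$. For such $s$, let
\[
\varsigma=\inf\{s'\geqslant s:V_{s'}\leqslant V^+_{s'}\}\leqslant s_1 .
\]
By right continuity, $V_\varsigma\leqslant V^+_\varsigma$. On $[s,\varsigma)$ we have $V^+<V\leqslant1$, so the indicator in \eqref{ito} vanishes. Since $e^{\delta s}V_s$ is a submartingale, \eqref{R} and \eqref{occ} give
\[
V_s-V^+_s\leqslant\E\Big[\int_s^\varsigma e^{\delta(s'-s)}|R_{s'}|\,ds'\,\Big|\,\mathcal F_s\Big]\leqslant C\omega\sqrt\tau .
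\]
Thus $\omega\leqslant C\omega\sqrt\tau$. This is impossible if $\tau$ is small, and the required size of $\tau$ does not depend on $s_1$.

For the lower bound, use $(V^--V)^+$ and $\varsigma=\inf\{s'\geqslant s:V_{s'}\geqslant V^-_{s'}\}$. Now $\varsigma\leqslant\tau_s$, so $e^{\delta s}V_s$ is a martingale up to $\varsigma$. The indicator in \eqref{ito} has the favorable sign, and the same estimate follows.

After finitely many steps, \eqref{order} holds for all $s$. Let $h\downarrow0$.
\end{proof}

For the problem of \cite{DLB}, Theorem \ref{unique} removes the concavity from the uniqueness class. It also removes the condition $\frac12\sigma_H^2<\delta<\frac12\sigma_L^2$ imposed there on the volatilities of the two ratings.

\begin{remark}\label{nonunique}
Uniqueness is not a general property of such equations, even for small jumps. Consider the local model $u_t=a(u)u_{\xi\xi}+1$, with $a=1$ for $u<0$ and $a=a_+$ for $u\geqslant0$. Take the non-monotone datum $u(\xi,0)=-\xi^2/2$. One solution is stationary. To build another, let $Z(x)=\int_x^\infty(\zeta-x)^2e^{-\zeta^2/4}d\zeta$, so that $tZ(\xi/\sqrt t)$ solves the heat equation. For small $l>0$, put
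\[
u=\frac{l^2t-\xi^2}{l^2+2a_+}\ \text{ if }|\xi|\leqslant l\sqrt t,\qquad
u=-\frac{\xi^2}2+\frac{l^2t}2\,\frac{Z(|\xi|/\sqrt t)}{Z(l)}\ \text{ otherwise}.
\]
Each piece solves the equation in its own phase and vanishes on $|\xi|=l\sqrt t$. The derivatives match when
\[
\frac2{l^2+2a_+}=1-\frac{l\,Z'(l)}{2Z(l)} .
\]
This defines $a_+<1$, with $a_+\to1$ as $l\to0$, and gives a second solution in $W^{2,1}_{\infty,\rm loc}$.
\end{remark}

\subsection{Properties of the free boundaries}
By Theorem \ref{exist}, for $t>0$ we can define the transit boundaries $\hat\eta_k$ and the default boundary $\hat\kappa$ by
\[
v(\hat\eta_k(y,t),y,t)=\gamma_k,\qquad\hat\kappa(y,t)=\max\{\xi:v(\xi,y,t)=1\}.
\]
They are finite and satisfy $\hat\kappa<\hat\eta_N<\dots<\hat\eta_1$. By Theorem \ref{exist}(i), $\hat\eta_k\to-\log\gamma_k$ and $\hat\kappa\to0$ as $t\downarrow0$, uniformly in $y$.

\subsubsection*{The transit boundaries}

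\begin{theorem}\label{transit}
For $1\leqslant k\leqslant N$, we have $\hat\eta_k\in C^\infty(\R^{n-1}\times(0,T])$, and all its derivatives are bounded for $t\geqslant t_0>0$. The solution $v$ is $C^1$ across $\{\xi=\hat\eta_k\}$, and $C^\infty$ up to this boundary from either side.
\end{theorem}

\begin{proof}
The functions $\Xi_\e$ converge to the function $\Xi$ defined by $v(\Xi,y,t)=\gamma_k+z$, which inherits the bounds of Lemma \ref{hodo}. In particular $\Xi\in C^1$ and $\hat\eta_k=\Xi(0,\cdot,\cdot)$ is smooth. On each side of $z=0$, the function $\Xi$ satisfies \eqref{hodoeq} with smooth coefficients. Solving for $\Xi_{zz}$ and using induction on the number of $z$-derivatives bounds all derivatives up to $z=0$. Since $-\Xi_z\approx1$, the claims about $v$ follow.
\end{proof}

\subsubsection*{The default boundary}

\begin{theorem}\label{default}
We have $\hat\kappa\in C^\infty(\R^{n-1}\times(0,T])$, and $v$ is $C^\infty$ up to $\{\xi=\hat\kappa\}$ from the side $\xi>\hat\kappa$.
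\end{theorem}

\begin{proof}
Fix a point $P_0$ of the default boundary at a positive time. Let $\mathcal O$ be a small space-time neighborhood of $P_0$ in which $v>1-\beta$. Put $U=1-v$ and $w=U_\xi$.

\emph{Step 1: the boundary is Lipschitz.} Since $D^2U$ is bounded, we can fix $M$ so that \eqref{dq} gives $\cM U^h\leqslant-1$ on $\{U^h>0\}$. For $\mathcal O'\Subset\mathcal O$, the local maximum principle yields
\[
\limsup_{h\to0}\,\sup_{\mathcal O'}U^h\leqslant C\big\|(\partial_eU+MU-Kw)^+\big\|_{L^{n+1}(\mathcal O)} .
\]
The right-hand side tends to $0$ as $K\to\infty$. Indeed, $w>0$ on $\{U>0\}$, and $\partial_eU=0$ a.e.\ on $\{U=0\}$.

Fix $r$ such that $Q_r(\bar P)\subset\mathcal O'$ for all $\bar P=(\bar x,\bar t)$ near $P_0$. For a small constant $c$, the function
\[
U^h-c\big(|x-\bar x|^2+\bar t-t\big)
\]
is a subsolution of $\cM$ wherever it is positive. Choose $K$ so large that $U^h\leqslant cr^2$ in $\mathcal O'$ for all small $h$. The displayed function is then nonpositive on the parabolic boundary of $Q_r(\bar P)$. Hence $U^h(\bar P)\leqslant0$.

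Letting $h\to0$, we get $\partial_eU\leqslant Kw$ near $P_0$. Apply this to all the coordinate directions, with both signs. It shows that $u=-U$ satisfies \eqref{cone}. We are therefore in Case II of Section 4.

\emph{Step 2: the second derivatives are continuous.} Apply Lemma \ref{holder} in a cylinder whose top is a point of the boundary slightly later than $P_0$. Near $P_0$, the slope $p$ extends continuously to $\Gamma$. Since $w\leqslant Cd$, we also have $w|\nabla p|=O(d^\alpha)$ and $U_t=O(d)$. By \eqref{rank},
\[
U_{ij}=\frac{\delta\,p^ip^j}{a_N^{lm}p^lp^m}+O(d^\alpha).
\]
Thus $D^2U$ and $U_t$ are continuous up to $\Gamma$ from the side $\{U>0\}$, and $U_{\xi\xi}\geqslant c>0$ there.

\emph{Step 3: the Legendre transform.} Following \cite{KN}, take $\zeta=U_\xi$ as a new variable in place of $\xi$, and set $U^*(\zeta,y,t)=\xi\zeta-U$. The region $\{U>0\}$ is mapped locally onto $\{\zeta>0\}$. We have
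\begin{gather*}
U^*_\zeta=\xi,\qquad\nabla_yU^*=-\nabla_yU,\qquad U^*_t=-U_t,\\
U_{\xi\xi}=\frac1{U^*_{\zeta\zeta}},\qquad U_{\xi y_l}=-\frac{U^*_{\zeta y_l}}{U^*_{\zeta\zeta}},\qquad
U_{y_ly_m}=-U^*_{y_ly_m}+\frac{U^*_{\zeta y_l}U^*_{\zeta y_m}}{U^*_{\zeta\zeta}} .
\end{gather*}
By Step 2, $U^*$ is $C^{2,1}$ up to $\{\zeta=0\}$, where it vanishes. The equation $\cM U=-\delta$ becomes a fully nonlinear equation for $U^*$. This equation is smooth and parabolic on the convex set $\{U^*_{\zeta\zeta}>0\}$.

Difference quotients of $U^*$ in $y$ and $t$ vanish on $\{\zeta=0\}$. They solve linear parabolic equations with uniformly continuous leading coefficients and bounded lower order terms. Boundary $L^q$ estimates show that $\nabla_yU^*$ and $U^*_t$ belong to $W^{2,1}_m$ for every finite $m$. Using the equation for $U^*_{\zeta\zeta}$, we conclude that $D^2U^*$ and $U^*_t$ are H\"older continuous. Repeated use of the boundary Schauder estimates gives $U^*\in C^\infty$ up to $\{\zeta=0\}$.

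Hence $\hat\kappa(y,t)=U^*_\zeta(0,y,t)$ is smooth. Inverting the transform shows that $v$ is smooth up to the default boundary.
\end{proof}

\end{document}
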